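# The Allowed Values of η in F-Theory/Heterotic Duality in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The toric geometry of an F-theory fourfold gives lower bounds on the class $\eta$ of the dual heterotic bundle, such as $\eta\ge Nc_1(B)$ for $SU(N)$, and these have been interpreted as stability conditions. We determine what stability actually requires, with no assumption about spectral covers. Let $H$ be any simple group that is not symplectic. On a smooth Weierstrass Calabi–Yau threefold whose base $B$ is del Pezzo or $\mathbb F_2$, an effective class $\eta$ belongs to a stable bundle with holonomy $H$ if and only if $c_1(B)-\eta$ is not effective, or $\eta$ is a sum of curves each taken at least twice. The answer is independent of $H$ and excludes only finitely many effective classes. We also construct anomaly free three generation $E_6$, $SO(10)$ and $SU(5)$ models with a minimal value of $\eta$, far below the toric bound.

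**Contents**

1. Introduction
2. Some results on elliptic threefolds
3. Bundles on elliptic threefolds
4. Constraints on $\eta$
5. Constructing the bundles
6. Discussion

## 1. Introduction

Four dimensional F-theory/heterotic duality [1–3] relates F-theory on an elliptic Calabi–Yau fourfold $X$ to the $E_8\times E_8$ heterotic string on an elliptic Calabi–Yau threefold $\pi:Z\to B$ with a stable bundle $V$. The base of $X$ is ruled over $B$, and its twisting fixes the class $\eta$ in

$$c_2(V)=\sigma\cdot\pi^*\eta+(\text{a multiple of the fibre}),\tag{1.1}$$

where $\sigma$ is the zero section.

Rajesh [4] showed how to read $\eta$ from the toric polyhedron of $X$. He observed that a small $\eta$ forces a large singularity $G$ in $X$, and so a small structure group $H$. Writing $c_1=c_1(B)$, he proposed the bound

$$\eta\ \ge\ \Big(6-\frac{12}{12-\delta(G)}\Big)c_1,\tag{1.2}$$

with $\delta(G)$ the vanishing order of the discriminant, and connected it with stability. Berglund and Mayr [5] obtained stronger bounds, among them

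$$\eta\ \ge\ Nc_1,\quad \tfrac92c_1,\quad \tfrac{14}3c_1,\quad 5c_1\qquad\text{for}\qquad H=SU(N),\ E_6,\ E_7,\ E_8.\tag{1.3}$$

These constraints were developed further by Andreas and Curio [6] and by Anderson and Taylor [7].

The bounds concern vacua whose gauge group is visible in the singularities of $X$, and it is known that they cannot hold for every stable bundle. A bundle pulled back from $B$ has $\eta=0$ [3,7], and extensions or gluing can raise the rank without raising $\eta$ [3,8,9]. To our knowledge, the condition that stability does impose on $\eta$ has not been determined. In this paper we prove the following.

**Theorem 1.** *Let $Z$ be a smooth Weierstrass Calabi–Yau threefold over a del Pezzo surface or $\mathbb F_2$. Let $H$ be simple, simply connected and not symplectic, and let $\eta$ be effective. An $H$-bundle with class $\eta$, stable for some Kähler class and with holonomy all of $H$, exists if and only if one of the following holds:*

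*(A) $\eta=\sum m_iC_i$, where the $C_i$ are curves and every $m_i\ge2$ (the sum may be empty);*

*(B) $c_1-\eta$ is not effective.*

*The bundle can be chosen to remain stable in the adiabatic limit. In that limit, no bundle with non-effective $\eta$ is stable.*

Only finitely many effective classes violate (B), so the list of forbidden classes is finite. It is the same for $SU(3)$ as for $E_8$.

§2 and §3 collect the background and derive two formulas for $\eta$. In §4 we state a version of the theorem for a fixed Kähler class and prove that the conditions are necessary. In §5 we construct the bundles, including the three generation models. §6 discusses the results and their limits.

Several ingredients come from earlier work. Equation (3.3) below is the familiar effectivity of the matter curve [2,6], and (3.4) is a relative form of the index argument that gives $c_2\ge2N$ on $K3$. Forcing stability by a Serre construction at many general points is a standard device on surfaces (see [10]), where principal bundles with full holonomy are known to exist [11]. The absorption of fivebranes into a bundle was studied in [3,12].

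## 2. Some results on elliptic threefolds

Throughout, $B$ is a del Pezzo surface (including $\mathbb P^2$, $\mathbb F_0$ and $\mathbb F_1$) or $\mathbb F_2$, and $F$ is a general fibre of $\pi$. We identify $\sigma$ with $B$ and often omit $\pi^*$. On $\mathbb F_m$ we write $C_0$ for the section of square $-m$ and $f$ for the fibre.

We use the following standard facts (see [2]). The threefold $Z$ is simply connected, and $\operatorname{Pic}Z=H^2(Z,\mathbb Z)$ is generated by $\sigma$ and $\operatorname{Pic}B$. Also

$$\sigma|_\sigma=-c_1,\qquad R^1\pi_*\mathcal O=\mathcal O(-c_1),\qquad \omega_{Z/B}=\mathcal O(c_1).$$

All fibres are reduced and irreducible, so a divisor that does not dominate $B$ is a pullback.

An integral class on $B$ is effective exactly when it meets every nef class non-negatively. The nef cone is generated by integral classes $\Lambda$ with

$$c_1\cdot\Lambda\le4.\tag{2.1}$$

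On a del Pezzo surface these are the conic classes and the pullbacks of lines under birational morphisms to $\mathbb P^2$. On $\mathbb F_2$ they are $f$ and $C_0+2f$.

The Kähler classes of $Z$ are $\omega=\epsilon(\sigma+c_1)+M$, with $\epsilon>0$ and $M$ an ample real class on $B$. The degree of a divisor is

$$\deg(a\sigma+D)=(a\sigma+D)\cdot\omega^2=aM^2+D\cdot J,\qquad J=\epsilon(2M+\epsilon c_1).\tag{2.2}$$

The class $J$ is ample. The adiabatic limit is $\epsilon\to0$ with $J/\epsilon$ fixed, and $J/\epsilon$ can be any ample class.

As $\epsilon$ decreases, $M^2/\epsilon$ increases without bound. So, by (2.2), a bundle with trivial determinant that is stable for arbitrarily small $\epsilon$ is semistable on $F$. Conversely, if it is semistable on $F$ and stable for one value of $\epsilon$, it is stable for all smaller values.

## 3. Bundles on elliptic threefolds

Let $H$ be simple and simply connected, with complex Lie algebra $\mathfrak h$, highest root $\theta$ and dual Coxeter number $h^\vee$. We use the same name for a compact group and its complexification, and we count $SU(2)$ and $Spin(5)$ as symplectic.

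For an $H$-bundle $P$ and a representation $R$, let $P(R)$ be the associated vector bundle. If $\lambda(P)$ is the basic integral characteristic class, then

$$c_2(P(R))=I_R\,\lambda(P),\qquad \eta(P)=\pi_*\lambda(P).\tag{3.1}$$

The Dynkin index $I_R$ is $1$ for the defining representation of $SU(N)$, and $2h^\vee$ for the adjoint.

We call $P$ *irreducible* if $\operatorname{ad}P$ is slope stable. This is equivalent to having a Hermitian Yang–Mills connection with holonomy $H$. Indeed, if $\operatorname{ad}P$ is stable, such a connection exists [13]. Its holonomy group is connected and acts irreducibly on $\mathfrak h$, so it is $H$. Conversely, holonomy $H$ makes $P(R)$ stable for every irreducible $R$.

We need the classification of bundles on an elliptic curve.

(i) The Jordan–Hölder factors of a semistable bundle of slope $d/q$, in lowest terms, are stable of rank $q$. For two such factors, $W^*\otimes W'$ is a sum of $q^2$ distinct line bundles [14].

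(ii) An $H$-bundle reduces to a semistable bundle for the Levi subgroup centralizing a dominant rational coweight $\nu$. In a representation with weights $\chi$, the Harder–Narasimhan slopes are the numbers $\chi(\nu)$ [15].

(iii) If $\nu=0$, the bundle is given by a homomorphism $s$ from the weight lattice to $\operatorname{Pic}^0F$, together with a nilpotent element $e$ of its centralizer. The Jordan–Hölder factors in a representation are the line bundles $s(\chi)$. If $s=0$, the space of sections is the kernel of $e$ [15].

Call a nontrivial irreducible representation *small* if a long root $SU(2)$ acts on it by singlets and doublets. The number of doublets is then $I_R$. We use the following small representations:

- the defining representations of $SU(N)$ and $Sp(n)$;
- the vector and spinor representations of $Spin(m)$;
- the $\mathbf7,\mathbf{26},\mathbf{27},\mathbf{56}$ of $G_2,F_4,E_6,E_7$, with indices $2,6,6,12$.

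For $H\ne E_8$, their weights generate the weight lattice.

We now derive two formulas. For a torsion free sheaf $G$ of rank $r$, put $\eta(G)=-\pi_*\mathrm{ch}_2(G)$. If $G$ has degree zero on $F$, Grothendieck–Riemann–Roch gives

$$c_1(\pi_*G)-c_1(R^1\pi_*G)=rc_1-\eta(G).\tag{3.2}$$

Suppose first that $G|_F$ is semistable, with $k$ nontrivial Jordan–Hölder factors. Let $z$ range over the smooth locus of $\pi$, and consider $G\otimes\mathcal O(z-\sigma)$ on the fibre through $z$. These sheaves form a torsion free family whose general member has no cohomology. The zeroth direct image therefore vanishes, and the first is a torsion sheaf. Its divisor $\Theta$ is the spectral cover, and it contains $\sigma$ with multiplicity $r-k$.

By base change and (3.2), $\Theta|_\sigma=\eta(G)-rc_1$. Restricting $\Theta-(r-k)\sigma$ to $\sigma$, we find that

$$\eta(G)-kc_1\ \text{ is effective}.\tag{3.3}$$

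When $G=P(R)$ has no trivial factors, this gives $\eta\ge(\dim R/I_R)\,c_1$, which reproduces the first three entries of (1.3). For $G=\operatorname{ad}P$, it shows that $\eta$ is effective whenever $P|_F$ is semistable. This proves the last sentence of Theorem 1.

Next, let $V$ be a vector bundle of rank $r$ with trivial determinant. Put $h=h^0(V|_F)$, and let $T$ be the effective divisor of the torsion in $R^1\pi_*V$. Relative duality gives $(R^1\pi_*V)^*=\pi_*(V^*)\otimes\mathcal O(c_1)$, a sheaf of rank $h$. So (3.2) becomes

$$\eta(V)=(r-h)\,c_1+T-c_1(\pi_*V)-c_1(\pi_*V^*).\tag{3.4}$$

## 4. Constraints on $\eta$

### 4.1 The criterion at a fixed Kähler class

When $\omega$ is fixed, condition (B) is replaced by

$$\eta\cdot J>c_1\cdot J.\tag{4.1}$$

**Theorem 2.** *Let $Z$, $H$ and $\eta$ be as in Theorem 1, and fix $\omega$. If $H=SU(N)$ and $B\ne\mathbb P^2$, assume that $J$ is not proportional to an integral class.*

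*For $H\ne E_8$, an irreducible $H$-bundle with class $\eta$ exists if and only if (A) or (4.1) holds.*

*For $H=E_8$, either condition is sufficient. If an irreducible $E_8$-bundle exists and (A) fails, then (B) holds and $\eta\cdot J>\frac{29}{30}\,c_1\cdot J$.*

Condition (B) holds exactly when (4.1) holds on a nonempty open set of ample classes. Thus Theorem 2 implies the criterion in Theorem 1.

In §§4.2–4.4, $P$ is an irreducible bundle with class $\eta$, and $H$ may be symplectic. We show that a nontrivial $P|_F$ forces (4.1), or its stated substitute for $E_8$, and that a trivial $P|_F$ forces (A).

### 4.2 Bundles that are semistable on the fibre

Suppose that $P|_F$ is semistable and nontrivial. Let $V=P(R)$, with $R$ irreducible of dimension $r$. The evaluation map $\pi^*\pi_*V\to V$ is injective, because the sections of $V|_F$ span a trivial subbundle. If $0<h<r$, stability gives $c_1(\pi_*V)\cdot J<0$, and likewise for $V^*$. So (3.4) yields, for $h<r$,

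$$I_R\,\eta\cdot J\ \ge\ (r-h)\,c_1\cdot J,\qquad\text{strictly if }h>0.\tag{4.2}$$

Small representations have $r\ge2I_R$, and the adjoint of $E_8$ has $r=248$ and $I_R=60$. Hence (4.1) follows once one of these representations satisfies $r-h\ge I_R$.

Take $H\ne E_8$. There are three cases.

- If $s=0$, then $e\ne0$. The closure of the orbit of $e$ contains a long root vector [16], so $e$ has rank at least $I_R$ on any small $R$.
- If $s(\beta)\neq0$ for a long root $\beta$, each of the $I_R$ doublets of $\beta$ contains a weight on which $s$ is nonzero.
- If $s\ne0$ vanishes on all long roots, it is invariant under the reflections in them. Choose a weight of a small $R$ on which $s$ is nonzero. Its orbit under these reflections has at least $I_R$ elements. In the simply laced case the orbit contains every weight. It has $3$ elements for $G_2$, $8$ for $F_4$, and $2$ for $Sp(n)$. For the vector and spinor of $Spin(2n+1)$ it has $2n$ and $2^{n-1}$ elements, against indices $2$ and $2^{n-2}$.

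Now take $H=E_8$ and the adjoint representation. If $s\ne0$, the roots killed by $s$ form a proper closed subsystem. The largest of these is $E_7\times A_1$, so $r-h\ge112$. If $s=0$, then $r-h$ is the dimension of the orbit of $e$. This is even, and exceeds $58$ unless $e$ is a long root vector [16].

It remains to treat $E_8$ with $s=0$ and $e$ a long root vector. The general fibre of the sheaf of Lie algebras $\mathfrak z=\pi_*\operatorname{ad}P$ is the centralizer of $e$, whose centre is $\mathbb Ce$. Pull back the centre of $\mathfrak z$ and saturate it in $\operatorname{ad}P$. This gives a map

$$n:\pi^*\mathcal O(A)\to\operatorname{ad}P,$$

whose value is a long root vector away from codimension two. Stability gives $A\cdot J<0$.

Let $\mathcal K=\ker(\operatorname{ad}n)$. Away from codimension two, $(x,y)\mapsto(n,[x,y])$ is a nondegenerate form on the rank $58$ sheaf $\operatorname{ad}P/\mathcal K$, with values in $\mathcal O(-A)$. Hence $c_1(\mathcal K)=29A$. Since $\pi^*\mathfrak z\subset\mathcal K$ has full rank, $29A-c_1(\mathfrak z)$ is effective. Equation (3.4) now shows that

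$$60\eta-58c_1+58A\ \text{ is effective}.\tag{4.3}$$

This gives $\eta\cdot J>\frac{29}{30}c_1\cdot J$. Moreover, some generator $\Lambda$ of the nef cone has $A\cdot\Lambda\le-1$. By (2.1),

$$60\,\eta\cdot\Lambda\ \ge\ 58\,c_1\cdot\Lambda+58\ >\ 60\,c_1\cdot\Lambda,$$

so (B) holds.

### 4.3 Bundles that are unstable on the fibre

Suppose that $\nu\neq0$. Let $V=P(R)$, with $R$ nontrivial and irreducible. Extend the Harder–Narasimhan filtration on the generic fibre to saturated subsheaves $V_i\subset V$. The quotients $G_i=V_i/V_{i-1}$ have ranks $r_i$ and decreasing fibre slopes $\mu_i$, with denominators $q_i$. Write

$$c_1(G_i)=r_i(\mu_i\sigma+D_i),\qquad \delta_i=\eta(G_i)+\frac{\pi_*\big(c_1(G_i)^2\big)}{2r_i}.$$

Additivity of $\mathrm{ch}_2$ gives

$$I_R\,\eta=\sum_i\Big(\delta_i+\tfrac12r_i\mu_i^2c_1-r_i\mu_iD_i\Big).\tag{4.4}$$

By stability,

$$\sum_i\mu_i\deg G_i=\sum_i(\mu_i-\mu_{i+1})\deg V_i<0.$$

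Using (2.2), this says $-\sum r_i\mu_iD_i\cdot J>M^2\sum r_i\mu_i^2>0$.

To bound $\delta_i$, we may replace $G_i$ by its double dual, since this lowers $\delta_i$ by an effective class. Then $G_i$ is locally free outside a finite set, and $\eta(\operatorname{End}G_i)=2r_i\delta_i$. By fact (i) of §3, $\operatorname{End}G_i|_F$ has at most $(r_i/q_i)^2$ trivial factors. So (3.3) gives

$$\delta_i\cdot J\ge\tfrac12r_i(1-q_i^{-2})\,c_1\cdot J.$$

For a piece of slope zero, with $k_0$ nontrivial factors, (3.3) gives directly $\delta_i\cdot J\ge k_0\,c_1\cdot J$.

For $\mu_i\ne0$ we have $\mu_i^2+1-q_i^{-2}\ge\max(1,\mu_i^2)$. Substituting in (4.4), and summing over the weights of $R$,

$$I_R\,\eta\cdot J\ >\ \Big(k_0+\frac12\sum_{\chi(\nu)\ne0}\max\big(1,\chi(\nu)^2\big)\Big)\,c_1\cdot J.\tag{4.5}$$

Thus (4.1) holds if some $R$ has at least $2I_R$ weights that are nonzero on $\nu$.

For $SU(N)$ and $Sp(n)$ the defining representation works, and for $G_2$ the $\mathbf7$ works. For $Spin(m)$ the vector works unless $\nu=(a,0,\dots,0)$, in which case no spinor weight vanishes.

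For $F_4,E_6,E_7,E_8$, the adjoint works if the Levi subgroup has at most $12,24,54,120$ roots respectively. The remaining Levi subgroups, apart from $E_7\subset E_8$, are covered by Table 4.1.

| Levi subgroup | $R$ | Weights nonzero on $\nu$ | $2I_R$ |
|---|---|---|---|
| $C_3,\ B_3\subset F_4$ | $\mathbf{26}$ | 12, 18 | 12 |
| $A_5,\ D_5\subset E_6$ | $\mathbf{27}$ | 12, 27 | 12 |
| $D_6,\ E_6\subset E_7$ | $\mathbf{56}$ | 24, 56 | 24 |

**Table 4.1:** The large Levi subgroups of $F_4$, $E_6$ and $E_7$.

For $E_7\subset E_8$, the nonzero slopes of the adjoint bundle are $\pm a$, once each, and $\pm a/2$, $56$ times each. Here $a$ is a positive integer. If $a\ge2$, the bracket in (4.5) is at least $15a^2\ge60$.

If $a=1$, the bracket is $57+k_0$. The induced $E_7/\mathbb Z_2$-bundle on $F$ does not lift to $E_7$, since a lift would make the slope $a/2$ an integer. Its polystable representative therefore has nontrivial holonomy. The trivial factors of its adjoint bundle correspond to the centralizer of this holonomy, which is a proper subalgebra of $\mathfrak e_7$. Hence $k_0\ge3$, and (4.1) holds in this case too.

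### 4.4 Bundles that are trivial on the fibre

Suppose that $P|_F$ is trivial, and put $E=P|_\sigma$. Over a dense open set $U\subset B$ there is a unique isomorphism $P\cong\pi^*E$ that is the identity along $\sigma$.

Restriction to $\sigma$ embeds $\mathfrak z=\pi_*\operatorname{ad}P$ in $\operatorname{ad}E$ with full rank. Let $D$ be the divisor of the determinant of this map. Equation (3.4) reads $2h^\vee\eta=T+2D$. In terms of multiplicities along irreducible curves $C$,

$$\eta=\sum_Cm_C\,C,\qquad m_C=\frac{T_C+2D_C}{2h^\vee}.\tag{4.6}$$

We first check that each $m_C$ is an integer. Let $\Gamma\subset B$ be a general very ample curve, and let $x\in\Gamma\cap C$. On the smooth surface $\pi^{-1}(\Gamma)$, glue $P$ near the fibre over $x$ to $\pi^*E$ away from that fibre. Call the result $P_x$.

Near a general point of $C$, the complex $R\pi_*\operatorname{ad}P$ is represented by a diagonal matrix whose nonzero entries are powers of the equation of $C$. Hence $T_C$ and $D_C$ are unchanged by restriction to $\Gamma$. The derivation of (3.4), applied to $\pi^{-1}(\Gamma)\to\Gamma$, gives $c_2(\operatorname{ad}P_x)=T_C+2D_C$. So $m_C=\int\lambda(P_x)$, which is an integer.

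Next we exclude $m_C=1$. Let $t$ be a local equation of $C$. At a general point of $\pi^{-1}(C)$, the Cartan decomposition puts the isomorphism $P\cong\pi^*E$ in the form $t^\kappa$, with $\kappa$ a dominant element of the coroot lattice.

If $\kappa=0$, the isomorphism extends over the general point of $C$, and $m_C=0$.

If $\kappa\ne0$, then $\operatorname{ad}P\cap\pi^*\operatorname{ad}E$ has colength $\sum_{\alpha>0}\alpha(\kappa)$ in $\pi^*\operatorname{ad}E$ along $\pi^{-1}(C)$. This intersection contains $\pi^*\mathfrak z$. The smallest nonzero dominant element of the coroot lattice is $\theta^\vee$, so

$$D_C\ \ge\ \sum_{\alpha>0}\alpha(\theta^\vee)=2h^\vee-2,\qquad m_C\ \ge\ 2-\frac2{h^\vee}.\tag{4.7}$$

For $H\ne SU(2)$ we have $h^\vee>2$, and so $m_C\ge2$. For $SU(2)$, the same argument in the doublet representation gives $m_C=T_C+2D_C$ with $D_C\ge1$. This proves (A), and completes the proof of necessity.

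### 4.5 Two examples

*4.5.1* On $\mathbb F_m$ we have $c_1=2C_0+(m+2)f$. An effective class $aC_0+bf$ satisfies (A) exactly when neither $a$ nor $b$ equals $1$. The forbidden effective classes are therefore

$$f,\qquad 2C_0+f,\qquad C_0+bf\quad(0\le b\le m+2).\tag{4.8}$$

The class $\eta=f$ appears in a numerical three generation solution of Curio [17], which was rejected in [4] on toric grounds. We now see that no irreducible bundle has this class, for any structure group and any Kähler class.

*4.5.2* The symplectic groups do behave differently. On $\mathbb F_0$, the class $\eta=3C_0+f$ satisfies (B) but not (A). Suppose it belongs to an irreducible $Sp(n)$-bundle that is semistable on $F$, and let $V\cong V^*$ be the bundle of rank $2n$.

The value $h=2n$ is excluded by §4.4, and $h\le2n-2$ by (4.2). For $h=2n-1$, equation (3.4) gives $2c_1(\pi_*V)=T-C_0+f$. Both coefficients of the integral class $c_1(\pi_*V)$ are then non-negative, which contradicts stability.

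## 5. Constructing the bundles

### 5.1 The general method

We start from a bundle that has the right $\eta$ but need not be stable, and modify it along elliptic fibres.

Let $P$ be an $H$-bundle and $R$ any representation. Let $n$ be an algebraic section of $\operatorname{ad}P$ over $\pi^{-1}(U)$, with $U\subset B$ dense and open, whose values lie in a single nonzero nilpotent orbit. We claim that there is an $H$-bundle $P'$, identified with $P$ over a smaller open subset of $B$, with $\eta(P')=\eta(P)$ and the following property.

$(*)$ *Every map $w:\mathcal N\to P'(R)$ from a line bundle of non-negative degree is annihilated by $n$. Under the identification, it extends to a map $\mathcal N\to P(R)$ on all of $Z$.*

Shrink $U$ so that the fibres over it are smooth and its complement is the support of an effective divisor $\Delta$. Take $\Delta$ large enough that $n$ is a regular section of $\operatorname{ad}P(\Delta)$. Choose $p$ with $n^{p+1}=0$ on $R$.

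Only finitely many line bundles of degree at least $-p\,\Delta\cdot J$ have a nonzero map to $P(R)$. To see this, embed $P(R)$ in a sum of ample line bundles, and recall that effective divisors of bounded degree lie in finitely many classes. Each space of maps is finite dimensional. So there is a finite set $\Sigma_0\subset U$ such that none of these nonzero maps vanishes on all of $\pi^{-1}(\Sigma_0)$.

Choose sufficiently ample curves $\Gamma_i=\{\gamma_i=0\}$, for $i=1,2$, that meet transversally in a set $\Sigma$ with $\Sigma_0\subset\Sigma\subset U$. Choose a section $g$ of $\mathcal O(\Gamma_1+\Gamma_2)$ that vanishes on the divisor $\Delta$ and at no point of $\Sigma$. Define $P'$ away from $\pi^{-1}(\Sigma)$ by gluing the restrictions of $P$ to $\{\gamma_1\ne0\}$ and $\{\gamma_2\ne0\}$ with the automorphism

$$\exp\Big(\frac{g\,n}{\gamma_1\gamma_2}\Big).\tag{5.1}$$

Near a point of $\pi^{-1}(\Sigma)$, trivialize $P$ so that $n$ is constant. Choose coordinates $u,v$ on $B$, vanishing on $\Gamma_1,\Gamma_2$, with $uv=\gamma_1\gamma_2/g$. By the Jacobson–Morozov theorem, (5.1) is the image under a homomorphism $SL_2\to H$ of

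$$\begin{pmatrix}1&1/uv\\0&1\end{pmatrix}=\begin{pmatrix}u&-1/v\\v&0\end{pmatrix}^{-1}\begin{pmatrix}u&0\\v&1/u\end{pmatrix}.\tag{5.2}$$

The two factors are regular on $v\neq0$ and on $u\ne0$ respectively, so they trivialize $P'$ near the missing locus. These local extensions are unique by Hartogs' theorem, and they patch to an $H$-bundle on $Z$.

Scaling $g$ to zero shows that $P'$ and $P$ are topologically isomorphic away from $\pi^{-1}(\Sigma)$. So $\lambda(P')-\lambda(P)$ is a multiple of $F$, and $\eta$ is unchanged.

To prove $(*)$, note that $n$ commutes with (5.1), so it also acts on $P'(R)$. Suppose $nw\ne0$, and let $j\ge1$ be maximal with $n^jw\ne0$. In the two charts, $n^{j-1}w$ is given by sections $y_1,y_2$ of a twist of $P(R)$. They satisfy

$$y_2-y_1=\frac{z}{uv},\qquad z=ny_1=ny_2.\tag{5.3}$$

By Hartogs' theorem, $z$ is a nonzero map $\mathcal N(-j\Delta)\to P(R)$ defined on all of $Z$.

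Now $y_1$ contains no negative power of $v$, and $y_2$ contains no negative power of $u$. Comparing coefficients of $u^{-1}v^{-1}$ in (5.3) shows that $z$ vanishes on $\pi^{-1}(\Sigma)$. This contradicts the choice of $\Sigma_0$. Hence $nw=0$. The two chart expressions for $w$ then agree, and they define a map to $P(R)$. This proves $(*)$.

Given several such sections $n_1,\dots,n_k$, we apply the construction to each in turn, and call the final bundle $\widehat P$. Applying $(*)$ in reverse order shows that any map from a line bundle of non-negative degree to $\widehat P(R)$ is annihilated by every $n_i$ and extends to a map to $P(R)$.

Take $R=\bigoplus_{0<r<\dim H}\Lambda^r\mathfrak h$. If $\operatorname{ad}\widehat P$ is not stable, the determinant of a destabilizing subsheaf gives such a map. Its general value is not an $H$-invariant vector, because $\mathfrak h$ has no proper nonzero ideal. So $\widehat P$ is irreducible provided that the following holds.

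$(**)$ *Every map from a line bundle of non-negative degree to $P(R)$ that is annihilated by all the $n_i$ takes values in the $H$-invariant vectors.*

### 5.2 Two families of bundles

Since $H$ is not symplectic, there is a long simple root $\alpha$ for which $\theta-\alpha$ is a long root. This gives a homomorphism $SL_3\to H$ of Dynkin index one, taking the matrix unit $e_{13}$ to the root vector $e_\theta$. For $SU(N)$ we use the first, second and last rows. In both families below, $P$ is induced by this homomorphism from a rank three bundle $V$.

*5.2.1* Suppose that (A) holds. We may take the $C_i$ distinct and irreducible. Put $S_i=\pi^{-1}(C_i)$.

Since $m_i\ge2$, the line bundle $\mathcal O(m_i\sigma)$ is globally generated on every fibre. For a sufficiently ample class $K$ on $B$, both $m_i\sigma+K$ and $m_i\sigma+K+C_i$ are therefore base point free. Choose general divisors $D_i\in|m_i\sigma+K|$. The curves $Y_i=S_i\cap D_i$ are pairwise disjoint, since $S_i\cap S_j$ is a finite union of fibres. Their union $Y$ satisfies $\pi_*[Y]=\eta$.

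Choose two sections of $\mathcal O(S_i+D_i)$ with no common zero on $Y_i$. Push out the Koszul sequence

$$0\to\mathcal O(-S_i-D_i)\to\mathcal O(-S_i)\oplus\mathcal O(-D_i)\to\mathcal I_{Y_i}\to0$$

along these sections, obtaining a class in $\operatorname{Ext}^1(\mathcal I_{Y_i},\mathcal O^2)$. Restricting these classes to $\mathcal I_Y$ and adding them gives

$$0\to\mathcal O^2\to V\to\mathcal I_Y\to0.\tag{5.4}$$

Near $Y_i$, the sheaf $V$ is locally the cokernel of a nowhere vanishing map $\mathcal O\to\mathcal O^4$. Its components are the equations of $S_i$ and $D_i$ and the two chosen sections. So $V$ is a vector bundle, with trivial determinant and $c_2(V)=[Y]$.

Each Koszul sequence splits away from $S_i$, so $P$ is trivial over $B\setminus\bigcup C_i$. Take the $n_i$ to be all the root vectors in this trivialization. They generate $\mathfrak h$, so $(**)$ holds.

*5.2.2* Suppose that $\eta$ is effective and (4.1) holds. Put $A=c_1-\eta$, so that $A\cdot J<0$. Let $a$ be the equation of an effective divisor $C$ in the class $\eta$.

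Since $\mathcal O(\sigma+c_1)$ is trivial on $\sigma$, we can define

$$V_2=\ker\big(\mathcal O(\sigma+A)\oplus\mathcal O\to\mathcal O_\sigma\big),\qquad (x,y)\mapsto(ax-y)|_\sigma.\tag{5.5}$$

The map is onto a line bundle on a divisor, so $V_2$ is locally free. Projection to the second summand gives

$$0\to\mathcal O(A)\to V_2\to\mathcal I_Y\to0,\qquad Y=\sigma\cap\pi^{-1}(C).$$

For a class $Q$ on $B$, set

$$V=V_2(Q)\oplus\mathcal O(-A-2Q).\tag{5.6}$$

This bundle has trivial determinant and $\eta(V)=\pi_*[Y]=\eta$.

Away from $Y$, the structure group of $P$ reduces to the maximal torus extended by the root group of $\theta$. The torus part is pulled back from the bundle $\mathcal T=\operatorname{diag}(A+Q,\,-A-2Q,\,Q)$ on $B$, for which $\theta(\mathcal T)=A$.

The root vectors $e_\beta$ with $(\beta,\theta)\ge0$ commute with $e_\theta$. So they define sections of $\operatorname{ad}P$ over any open subset of $B\setminus C$ on which $\mathcal T$ is trivial. We take these as the $n_i$. They include all positive root vectors, and the negative ones orthogonal to $\theta$.

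Their common kernel in $R$ is spanned by highest weight vectors whose weights $\chi$ are orthogonal to every simple root orthogonal to $\theta$. The root group of $\theta$ acts trivially on this kernel. So the associated subbundle of $P(R)$, away from $Y$, is a sum of the line bundles $\chi(\mathcal T)$. Maps between line bundles extend across $Y$. Thus $(**)$ follows if $\chi(\mathcal T)\cdot J<0$ for each such $\chi\ne0$.

For $H\ne SU(N)$, only one simple root is not orthogonal to $\theta$. Then $\chi$ is a positive multiple of $\theta$, and the inequality is $A\cdot J<0$. We may take $Q=0$.

For $SU(N)$, the weight $\chi$ is a non-negative combination of the first and last fundamental weights. These give the line bundles $A+Q$ and $-Q$, so we need

$$0<Q\cdot J<-A\cdot J.\tag{5.7}$$

If $J$ is not proportional to an integral class, the numbers $Q\cdot J$ are dense in $\mathbb R$, and (5.7) has a solution. On $\mathbb P^2$, (4.1) implies (A), so 5.2.1 applies instead.

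This proves Theorem 2. In both families $\widehat P|_F=P|_F$ is semistable, so by §2 the bundle stays stable in the adiabatic limit. This completes the proof of Theorem 1.

### 5.3 Three generation models

The method of §5.1 does not control the fibre component of $c_2$. We now give an explicit version in which that component is small enough for anomaly cancellation.

Let $Z$ be a general Weierstrass threefold over $\mathbb F_1$. This is the threefold of the three generation model in [4], which has $\eta=6C_0+10f$. We construct $SU(N)$ bundles, for $N=3,4,5$, with

$$\eta=2C_0,\qquad \tfrac12c_3(V)=3.$$

Let $\ell=C_0+f$ be the pullback of a line in $\mathbb P^2$. The surface $\pi^{-1}(C_0)$ is a smooth rational elliptic surface. On it, the system $|2\sigma+3F|$ is base point free, and a general member $Y_0$ is a smooth curve of genus $4$.

Choose sets $\Sigma_1,\dots,\Sigma_{N-1}$, each consisting of seven general points of $B$. Let $Y$ be the disjoint union of $Y_0$ and the fibres over these points. We look for an extension

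$$0\to\mathcal O(-\ell)^{N-1}\to V\to\mathcal I_Y\big((N-1)\ell\big)\to0.\tag{5.8}$$

By the Hartshorne–Serre correspondence [18], such an extension determines sections $\xi_1,\dots,\xi_{N-1}$ of $\omega_Y(-N\ell)$, and $V$ is locally free if they have no common zero. By Serre duality, a section comes from an extension exactly when it annihilates the image of $H^1(Z,\mathcal O(N\ell))$ in $H^1(Y,\mathcal O(N\ell))$.

The Leray sequence gives

$$H^1(Z,\mathcal O(N\ell))=H^0\big(B,\mathcal O((N-3)\ell+C_0)\big).$$

Each element is a fixed class in $H^1(Z,\mathcal O(c_1))$ multiplied by the equation of $C_0$ and by a plane polynomial of degree $N-3\le2$. It restricts to zero on $Y_0$. On a fibre it gives the value of the polynomial. Any six of seven general points detect every such polynomial, so the seven evaluations satisfy a linear relation with all coefficients nonzero.

Define $\xi_i$ by this relation over $\Sigma_i$, and set it to zero over $\Sigma_j$ for $j\ne i$. On $Y_0$, where $\ell$ is trivial, take the $\xi_i$ to be holomorphic differentials with no common zero. This gives a vector bundle $V$. From (5.8),

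$$c_2(V)=2\,\sigma\cdot C_0+\Big(3+7(N-1)-\frac{N(N-1)}2\Big)F,\qquad \tfrac12c_3(V)=-\chi(\mathcal O_Y)=3.\tag{5.9}$$

To prove stability, take $J=\epsilon\big((1-t)\ell+tf\big)$, with $0<t<1/N$ and $\epsilon$ small. Locally $V$ is the cokernel of $(u,v,\xi_1,\dots,\xi_{N-1})$, where $u,v$ are equations of $Y$. Hence the $i$th map $\mathcal O(-\ell)\to V$ vanishes on the fibres over $\Sigma_i$.

Suppose that $V$ has a torsion free quotient $G$ of rank $r$, with $0<r<N$ and $\deg G\le0$. The kernel has non-negative degree, so it is not contained in $\mathcal O(-\ell)^{N-1}$. Therefore some $r$ of the summands $\mathcal O(-\ell)$ generate $G$ at the general point. Their determinant vanishes on an effective divisor $D$. This divisor contains $7r$ of the chosen fibres and has $\deg D\le r\epsilon$.

A divisor dominating $B$ has degree at least $M^2$, because $\omega-M$ is nef. This exceeds $r\epsilon$ for small $\epsilon$. So $D$ is the pullback of a curve $\Gamma$, and

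$$(1-t)\,\Gamma\cdot\ell\le r.$$

Since $t<1/N$, this forces $\Gamma\cdot\ell\le r$. But no plane curve of degree at most $r$ passes through $7r$ general points, because $(r+1)(r+2)/2\le7r$ for $1\le r\le4$. Hence $V$ is stable.

For $N\le5$, every proper connected irreducible subgroup of $SU(N)$ preserves a nondegenerate bilinear form, which would force $c_3=0$. So the holonomy is $SU(N)$, and the unbroken group is $E_6$, $SO(10)$ or $SU(5)$.

Finally, $c_2(Z)=12\,\sigma\cdot c_1+92F$. With a trivial hidden bundle, the class of the fivebranes is

$$[W]=\sigma\cdot(22C_0+36f)+n_5F,\qquad n_5=78,\ 74,\ 71\quad\text{for}\quad N=3,\ 4,\ 5.\tag{5.10}$$

This class is effective, as supersymmetry requires [19].

The value $\eta=2C_0$ is minimal for a chiral model, since the only effective classes below it are $C_0$ and $0$. The first is forbidden by (4.8). For the second, §4 shows that $V$ agrees with a pullback in codimension one, and therefore everywhere, so that $c_3(V)=0$.

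## 6. Discussion

We have replaced the toric lower bounds on $\eta$ by a necessary and sufficient condition for the existence of a stable bundle with prescribed holonomy. Equations (3.3) and (4.2) show where the dependence of (1.3) on $H$ comes from. The coefficient of $c_1$ measures how much of the bundle is nontrivial on a single elliptic fibre. By §5.1, the rest of the holonomy can be supplied by modifications along fibres, which leave $\eta$ unchanged.

For the models of §5.3, the class $\eta-2c_1$ is not effective, so the toric analysis [4,5] would indicate an unbroken $E_8$. The actual gauge groups are $E_6$, $SO(10)$ and $SU(5)$. We expect the difference to be carried by gauge and Higgs fields on the sevenbranes, as in [3,9], which the polyhedron does not record. We have not constructed these F-theory backgrounds.

Three questions remain open. For symplectic groups we have proved only necessity, and example 4.5.2 shows that further conditions arise in the adiabatic limit. For $E_8$, Theorem 1 is exact, but at a fixed Kähler class we have not settled the range $\frac{29}{30}c_1\cdot J<\eta\cdot J\le c_1\cdot J$ for classes that satisfy (B) and not (A). Finally, we have not found the smallest fibre component of $\lambda(P)$ for each allowed $\eta$, which would decide in general which of these classes occur in anomaly free vacua.
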